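# Supercyclic weighted composition operators on plane domains are mixing: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bès and Foster proved that a weighted composition operator on the holomorphic functions of a plane domain is hypercyclic if and only if it is mixing, and that for automorphic symbols this is also equivalent to supercyclicity. We give a short, self-contained proof that does not classify domains by their holes. It also removes the assumption on the symbol, which settles their conjecture.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a domain, and let $H(\Omega)$ be the space of holomorphic functions on $\Omega$ with the topology of locally uniform convergence. For $\omega\in H(\Omega)$ and a holomorphic map $\psi:\Omega\to\Omega$, put
$$Tf=\omega\cdot(f\circ\psi).$$
The operator $T$ is *hypercyclic* if some orbit $\{T^nf:n\ge0\}$ is dense. It is *supercyclic* if $\{\lambda T^nf:\lambda\in\mathbb C,\ n\ge0\}$ is dense for some $f$, which is then called a supercyclic vector. It is *mixing* if, for all nonempty open sets $U,V$, we have $T^nU\cap V\neq\emptyset$ for all large $n$.

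**Theorem.** *For all $\Omega$, $\omega$ and $\psi$, the following are equivalent: $T$ is supercyclic; $T$ is hypercyclic; $T$ is mixing.*

### Previous results

Grosse-Erdmann and Mortini [GM] characterized hypercyclicity for $\omega=1$. Bès [B] proved the Theorem for simply connected domains. Goliński and Przestacki [GP] characterized hypercyclicity on every domain.

The best general result is that of Bès and Foster [BF, Theorem 1.2]: hypercyclicity is equivalent to mixing, and so is supercyclicity if $\psi$ is an automorphism. Their other theorems remove this restriction on $\psi$, except when $\Omega$ is conformally a punctured disc. They leave that case as a conjecture. The recent preprint [D] concerns the unit disc. I know of no other proof for arbitrary domains.

The proof in [BF] treats six classes of domains: simply connected domains, the punctured plane $\mathbb C^*$, the punctured disc $\mathbb D^*$, annuli, the other finitely connected domains, and infinitely connected domains. It relies on:

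- the theorem of [B] and several results of [GP];
- the non-supercyclicity theorem of [BJM] and a criterion of Liang and Zhou for pseudo-shifts;
- the classification of doubly connected domains, and of self-maps of hyperbolic surfaces;
- rigidity results for finitely connected domains;
- the plane topology of $\Omega$-convex sets, together with Runge's theorem.

### What is new

We look at a single boundary point $p$, a subsequential limit of the iterates of $\psi$.

- If $p$ is not isolated in the complement of $\Omega$, a Möbius function with its pole near $p$ gives a holomorphic cut-off. Dense range then implies mixing.
- If $p$ is isolated, one Laurent series turns $T$ into a weighted shift. The argument principle forces the shift to go in the direction that gives mixing.

None of the results listed above is needed. The proof, which is all of Section 2, uses Koebe's one-quarter theorem, elementary function theory and Birkhoff's transitivity theorem. The Theorem itself is new in the case that [BF] leaves open. Section 3 is a supplement, which derives the other four main theorems of [BF] from the same lemmas.

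### Credit for ideas

The preliminaries in §2.1 are standard, and the metric used there is that of Gehring and Palka [GePa]. The recurrence argument in Lemma 1 is a classical one from topological dynamics; compare Całka [C]. Lemma 2 ends with Koenigs's linearization. Separating two compact sets by one holomorphic function is the idea of Kallin's lemma, and Zając [Z] uses it for composition operators. Near a puncture, the winding number of $\omega$, linearization and conjugation by a multiplier already appear in [GP, BF]. The last step of Lemma 4 is Kitai's argument (see [GEP]).

## 2. Proof of the Theorem

### 2.1. Preliminaries

Write $\psi_n$ for the $n$-th iterate of $\psi$, and $\|\cdot\|_K$ for the supremum norm on $K$. Then
$$T^nf=\omega_n\cdot(f\circ\psi_n),\qquad \omega_n=\prod_{i=0}^{n-1}\omega\circ\psi_i .$$
A conformal change of variable conjugates $T$ to an operator of the same form, and we make such changes freely.

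We say that $\psi$ *escapes* if no sequence $(\psi_n(z))_n$ has a cluster point in $\Omega$. We call $\psi$ a *punctured contraction* if, after a conformal change of variable,
$$0\text{ is an isolated point of }\mathbb C\setminus\Omega,\qquad \psi(z)=az,\qquad 0<|a|<1. \tag{P}$$

**A supercyclic $T$ has dense range and a dense set of supercyclic vectors.** Let $f$ be supercyclic. The line $\mathbb Cf$ is nowhere dense, so $\{\lambda T^nf:\lambda\in\mathbb C,\ n\ge1\}$ is still dense. Hence $T$ has dense range and $Tf$ is supercyclic. By induction, every $\lambda T^nf$ with $\lambda\ne0$ is supercyclic.

**If $T$ has dense range, then $\omega$ is zero-free and $\psi$ is injective.** A zero of $\omega$ would be a zero of every function in the range. If $\psi(x)=\psi(y)$, then $\omega(y)g(x)=\omega(x)g(y)$ for all $g$ in the range, hence for all $g\in H(\Omega)$. Taking $g(z)=z-x$ gives $x=y$. Note also that every power $T^n$ has dense range.

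**A distortion estimate.** Suppose $\Omega\ne\mathbb C$ and $\psi$ is injective. Put
$$\delta(z)=\operatorname{dist}(z,\mathbb C\setminus\Omega),\qquad d(x,y)=\inf_\gamma\int_\gamma\frac{|dz|}{\delta(z)},$$
where $\gamma$ runs over the piecewise smooth paths from $x$ to $y$ in $\Omega$. Since $\delta$ is positive and continuous, $d$ is a metric inducing the usual topology.

Koebe's theorem says that the image of a disc $D(z,r)$ under an injective holomorphic function $\phi$ contains $D(\phi(z),r|\phi'(z)|/4)$. Hence $|\psi_n'(z)|\,\delta(z)\le4\,\delta(\psi_n(z))$, and so
$$d(\psi_n(x),\psi_n(y))\le4\,d(x,y)\qquad(n\ge0). \tag{1}$$
If $0\notin\Omega$, then $\delta(z)\le|z|$, so $\log|x/y|\le d(x,y)$. In that case (1) gives
$$|\psi_n(x)|\le e^{4d(x,y)}\,|\psi_n(y)|. \tag{2}$$

### 2.2. The orbits of the symbol

**Lemma 1.** *If $T$ is supercyclic, then $\psi$ escapes.*

*Proof.* We first show:

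$(*)$ *No closed disc $\Delta\subset\Omega$ has all its images $\psi_n(\Delta)$ in one compact set $L\subset\Omega$.*

Otherwise, choose a supercyclic $f$ with $\|f-1\|_L<1$. Then no $T^nf$ vanishes on $\Delta$. By Rouché's theorem, the functions $\lambda T^nf$ cannot approximate $z-x$, where $x$ is the centre of $\Delta$. This proves $(*)$.

Let $\Omega=\mathbb C$. Then $\psi$ is injective, hence affine. If it has a fixed point, we may assume $\psi(z)=az$, and $(*)$ forces $|a|>1$. A supercyclic $f$ close to the function $z$ has a zero in the unit disc. Then so does every $\lambda T^nf$, and these functions cannot approximate $1$. Thus $\psi$ is a nonzero translation, which escapes.

Let $\Omega\ne\mathbb C$, and suppose some orbit clusters at $w\in\Omega$. Let $X$ be the set of all points whose orbit clusters at $w$. Then $\psi(X)\subset X$, and $X$ is closed in $\Omega$ by (1). Take an open disc $B$ about $w$ with $\overline B\subset\Omega$.

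The open sets $\psi_n^{-1}(B)$, $n\ge1$, cover the nonempty compact set $X\cap\overline B$. So those with $n\le M$ cover it, for some $M$. The orbit of a point $x\in X\cap\overline B$ therefore returns to $X\cap\overline B$ at least once every $M$ steps, and so stays in the compact set $\bigcup_{n=0}^M\psi_n(\overline B)$. Let $L\subset\Omega$ be a compact neighbourhood of this set. By (1), a small enough closed disc about $x$ has all its images in $L$. This contradicts $(*)$. ∎

**Lemma 2.** *Let $\Omega\neq\mathbb C$, let $\psi$ be injective and escaping, and let $N\subset\mathbb N$ be infinite. After a Möbius change of variable and passage to an infinite subset of $N$, we have $0\notin\Omega$ and $\psi_n\to0$ locally uniformly along $N$. If $0$ is isolated in $\mathbb C\setminus\Omega$, then $\psi$ is a punctured contraction.*

*Proof.* Fix $z_0\in\Omega$. After shrinking $N$, the points $\psi_n(z_0)$ converge along $N$ to some $p\in\widehat{\mathbb C}\setminus\Omega$. Send $p$ to $0$ and another point of $\widehat{\mathbb C}\setminus\Omega$ to $\infty$. The first assertion follows from (2), applied in the new variable.

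Suppose $0$ is isolated, so that $G=\Omega\cup\{0\}$ is a domain. An injective function has no essential singularity, so $\psi$ has a limit in $\widehat{\mathbb C}$ at $0$. This limit is $0$, because $\psi(\psi_n(z_0))=\psi_n(\psi(z_0))\to0$ along $N$. Thus $\psi$ extends to an injective self-map of $G$ fixing $0$, and $a=\psi'(0)\neq0$.

By the maximum principle, $\psi_n\to0$ along $N$ locally uniformly on $G$. So $a^n=\psi_n'(0)\to0$ along $N$, and $|a|<1$. Choose a disc about $0$ on which $|\psi(z)|\le\theta|z|$ for some $\theta<1$. Every compact subset of $G$ is mapped into this disc by some iterate. Hence the full sequence $\psi_n$ tends to $0$ geometrically fast on compact sets.

Since $v(z)=\psi(z)/(az)=1+O(z)$, the limit
$$\sigma(z)=\lim_{n\to\infty}a^{-n}\psi_n(z)=z\prod_{n\ge0}v(\psi_n(z))$$
exists locally uniformly on $G$. It satisfies $\sigma(0)=0$, $\sigma'(0)=1$ and $\sigma\circ\psi=a\sigma$, and it is injective by Hurwitz's theorem. In the variable $\sigma$ we have (P). ∎

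### 2.3. A non-isolated limit point

**Lemma 3.** *If $T$ has dense range, and $\psi$ escapes and is not a punctured contraction, then $T$ is mixing.*

*Proof.* Fix $f,g\in H(\Omega)$, a compact set $K\subset\Omega$ and $\varepsilon>0$. It suffices to show that every infinite set $N\subset\mathbb N$ contains an $n$ for which some $F\in H(\Omega)$ satisfies
$$\|F-f\|_K<\varepsilon,\qquad\|T^nF-g\|_K<\varepsilon. \tag{3}$$

First we find $n\in N$ and $u\in H(\Omega)$ with
$$|u|\le\tfrac14\ \text{ on }K,\qquad|u-1|\le\tfrac14\ \text{ on }\psi_n(K). \tag{4}$$
If $\Omega=\mathbb C$, then $\psi(z)=z+b$ with $b\ne0$, and $u(z)=z/(nb)$ works for large $n$. Otherwise apply Lemma 2. The point $0$ is not isolated in $\mathbb C\setminus\Omega$, so we can choose a nonzero $q\in\mathbb C\setminus\Omega$ so small that
$$u(z)=\frac{q}{q-z}$$
satisfies $|u|\le\frac14$ on $K$. Since $u(0)=1$ and $\psi_n\to0$ uniformly on $K$ along $N$, (4) holds for large $n\in N$.

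The polynomial $P(t)=3t^2-2t^3$ satisfies $P(1-t)=1-P(t)$, and $|P(t)|\le\frac78|t|$ for $|t|\le\frac14$. Let $P_m$ be its $m$-th iterate. By (4), $P_m\circ u$ tends uniformly to $0$ on $K$ and to $1$ on $\psi_n(K)$.

As $T^n$ has dense range, there is $f_1\in H(\Omega)$ with $\|T^nf_1-g\|_K<\varepsilon$. The functions
$$F_m=f+(P_m\circ u)\,(f_1-f)$$
tend uniformly to $f$ on $K$ and to $f_1$ on $\psi_n(K)$. Since $n$ is fixed, $T^nF_m\to T^nf_1$ uniformly on $K$. So $F_m$ satisfies (3) for large $m$. ∎

### 2.4. An isolated limit point

**Lemma 4.** *Assume* (P), *and let $T$ have dense range. Let $k$ be the winding number of $\omega$ along small positively oriented circles about $0$.*

1. *If $T$ is supercyclic, then $k\ge1$.*
2. *If $k\ge1$, then $T$ is mixing.*

*Proof.* Fix $r>0$ with $\{0<|z|\le r\}\subset\Omega$.

(1) Choose a supercyclic $f$ with $|f-1|<1$ on the circle $|z|=r$. Then choose $\lambda$ and $n$ with $|\lambda T^nf(z)-z|<r$ on that circle. Along it, $f$ has winding number $0$, and
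$$T^nf(z)=\omega(z)\,\omega(az)\cdots\omega(a^{n-1}z)\,f(a^nz)$$
has winding number $1$. So $n\geq1$, and $f$ is zero-free on $|z|=|a|^nr$, with winding number $1-nk$ there. By the argument principle, $f$ has $nk-1$ zeros between the two circles. This number is nonnegative, so $k\ge1$.

(2) On $0<|z|<r$ the function $z^{-k}\omega$ has a holomorphic logarithm. Expanding it in a Laurent series, we get
$$\omega(z)=cz^k\exp\sum_{j\ne0}b_jz^j,\qquad c\ne0.$$
Since $|1-a^j|\ge1-|a|$ for every integer $j\ne0$, the function
$$h(z)=\exp\sum_{j\ne0}\frac{b_j}{1-a^j}\,z^j$$
is holomorphic and zero-free on the same punctured disc. It satisfies
$$h(z)=\frac{\omega(z)}{cz^k}\,h(az). \tag{5}$$
Use (5) to extend $h$ successively to the open sets $\{z\in\Omega:|a^nz|<r\}$, which increase to $\Omega$. This gives a zero-free $h\in H(\Omega)$ satisfying (5) everywhere.

Let $Y$ be the span of the linearly independent functions $e_j=z^jh$, $j\in\mathbb Z$. By (5), $Te_j=ca^je_{j+k}$. So $T$ maps $Y$ bijectively onto itself, and on $Y$ we have
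$$T^ne_j=c^n\,a^{\,nj+kn(n-1)/2}\,e_{j+nk}\qquad(n\in\mathbb Z).$$
Hence for each $y\in Y$ and each compact $K\subset\Omega$ there is a constant $C$ with
$$\|T^ny\|_K\le C^{|n|+1}\,|a|^{kn^2/2}\qquad(n\in\mathbb Z). \tag{6}$$
As $k\ge1$, it follows that $T^ny\to0$ as $n\to\pm\infty$.

The space $Y$ is dense. Indeed, given $K$, choose $n$ with $a^nK\subset\{|z|<r\}$. For $f\in H(\Omega)$, the Laurent series of $f/h$ shows that $f$ is a uniform limit on $a^nK$ of elements of $Y$. So $T^nf$ is a uniform limit on $K$ of elements of $T^nY=Y$. Since $T^n$ has dense range, the same holds for every function in $H(\Omega)$.

Finally, let $U,V$ be nonempty open sets, and pick $f\in U\cap Y$ and $g\in V\cap Y$. For all large $n$, the function $f+T^{-n}g$ lies in $U$, and its image $T^nf+g$ under $T^n$ lies in $V$. ∎

### 2.5. Conclusion

A mixing operator on the separable Fréchet space $H(\Omega)$ is hypercyclic, by Birkhoff's transitivity theorem [GEP, Theorem 1.16]. A hypercyclic operator is supercyclic.

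If $T$ is supercyclic, then it has dense range, and $\psi$ escapes by Lemma 1. So $T$ is mixing, by Lemma 4 if $\psi$ is a punctured contraction and by Lemma 3 if it is not. This proves the Theorem. ∎

## 3. Supplement: the explicit characterizations

Lemmas 1, 3 and 4 give one criterion for all domains.

**Criterion.** *$T$ is supercyclic if and only if it has dense range, $\psi$ escapes, and, when $\psi$ is a punctured contraction, $k\ge1$.*

In the last case $T$ also satisfies the Frequent Hypercyclicity Criterion. This asks for a dense set $Y$ and a map $S:Y\to Y$ such that, for all $y\in Y$, we have $TSy=y$ and the series $\sum_{n\geq1} T^ny$ and $\sum_{n\geq1} S^ny$ converge unconditionally. By (6), we may take $S=(T|_Y)^{-1}$.

**Lemma 5.** *Assume* (P), *and let $\omega$ be zero-free. Then $T$ has dense range if and only if $G=\Omega\cup\{0\}$ is simply connected.*

*Proof.* The construction of $h$ and $Y=TY$ in Lemma 4 needs only that $\omega$ is zero-free, and the density argument there works for any $k$. So $T$ has dense range if and only if $Y$ is dense, that is, if and only if the Laurent polynomials are dense in $H(\Omega)$.

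If $G$ is simply connected, they are dense by Runge's theorem. Conversely, if they are dense, then
$$\int_\gamma g\,dz=2\pi i\,\operatorname{ind}(\gamma,0)\operatorname{Res}_0g$$
for every closed path $\gamma$ in $\Omega$ and every $g\in H(\Omega)$. Taking $g=1/(z-q)$ shows that $\gamma$ winds about no point $q\notin G$. Closed paths in $G$ can be moved off $0$, so $G$ is simply connected. ∎

We recall the terminology of [BF]. A *hole* of a set is a bounded component of its complement. A compact set $K\subset\Omega$ is *$\Omega$-convex* if each of its holes meets $\mathbb C\setminus\Omega$. The map $\psi$ is *$\Omega$-convex* if it maps such sets to such sets. It is *strongly run-away* if, for each compact $K\subset\Omega$, we have $\psi_n(K)\cap K=\emptyset$ for all large $n$.

Together with the Theorem, parts (a)–(d) below contain Theorems 1.3–1.6 of [BF]. Part (e) is the conjecture in the form stated there.

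**Corollary.**

(a) *On $\mathbb C^*$, $T$ is supercyclic if and only if $\psi(z)=az$ and $\omega=z^ke^W$, where $W\in H(\mathbb C^*)$, $k\in\mathbb Z$ and $k\log|a|<0$. It then satisfies the Frequent Hypercyclicity Criterion.*

(b) *On $\mathbb D^*$, $T$ is supercyclic if and only if $\omega=z^ke^W$ with $W\in H(\mathbb D^*)$ and $k\ge1$, and $\psi$ is injective, is not surjective, and tends to $0$ at $0$. It then satisfies the Frequent Hypercyclicity Criterion.*

(c) *If $\Omega$ has finitely many holes and $T$ is supercyclic, then $\Omega$ is simply connected or conformally equivalent to $\mathbb C^*$ or $\mathbb D^*$.*

(d) *If $\Omega$ has infinitely many holes, then $T$ is supercyclic if and only if $\omega$ is zero-free and $\psi$ is injective, $\Omega$-convex and strongly run-away.*

(e) *If* (P) *holds and $\omega(z)=F(1/z)$ with $F$ entire, then $T$ is not supercyclic.*

*Proof.* We may assume throughout that $\omega$ is zero-free and $\psi$ is injective. On $\mathbb C^*$ and $\mathbb D^*$ this gives $\omega=z^ke^W$, where $k$ is the winding number.

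(a) The injective self-maps of $\mathbb C^*$ are $az$ and $a/z$. Those that escape are the maps $az$ with $|a|\ne1$. For $|a|<1$, apply Lemma 5 and the Criterion. The change of variable $z\mapsto1/z$ replaces $(a,k)$ by $(1/a,-k)$, which covers $|a|>1$.

(b) Being bounded, $\psi$ extends to a self-map of $\mathbb D$. If $\psi(0)\ne0$, then every $Tf/\omega$ has residue $0$ at $0$, so the range of $T$ is not dense.

Let $\psi(0)=0$, and apply the Schwarz lemma. If $\psi$ is surjective, it is a rotation and does not escape. Otherwise $\psi_n\to0$, so $\psi$ escapes in $\mathbb D^*$. The map $\sigma$ of Lemma 2 then gives (P), with the same $k$ and with $G=\sigma(\mathbb D)$ simply connected. Apply Lemma 5 and the Criterion.

(c) If $\psi$ is a punctured contraction, use Lemma 5 and the Riemann mapping theorem. Otherwise assume $\Omega\ne\mathbb C$ and normalize as in Lemma 2. The set $\widehat{\mathbb C}\setminus\Omega$ has finitely many components, and $0$ is not isolated in it. So the component $E$ containing $0$ is not a point. A small open disc $D$ about $0$ meets no other component and does not contain $E$. Then $D\cap\Omega$ has connected complement $E\cup(\widehat{\mathbb C}\setminus D)$ in the sphere.

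Given a closed path $\gamma$ in $\Omega$, choose $n$ with $\psi_n(\gamma)\subset D$. By Cauchy's theorem,
$$\int_\gamma\frac{\psi_n'}{\omega_n}\,T^nf\,dz=\int_{\psi_n\circ\gamma}f\,dz=0\qquad(f\in H(\Omega)).$$
Since $\psi_n'/\omega_n$ is zero-free, the integrands on the left are dense in $H(\Omega)$. So every function in $H(\Omega)$ has integral zero over every $\gamma$, and $\Omega$ is simply connected.

(d) By Lemma 5 and the Criterion, $T$ is supercyclic if and only if it has dense range and $\psi$ escapes. It remains to restate these two conditions.

A strongly run-away map escapes. Conversely, suppose that $x_j$ and $\psi_{n_j}(x_j)$ lie in one compact set, with $n_j\to\infty$. We may assume $x_j\to x$. By (1), the orbit of $x$ has a cluster point in $\Omega$, so $\psi$ does not escape.

We use Runge's theorem in the following form [H, §1.3]. A compact set $K\subset\Omega$ is $\Omega$-convex if and only if every function holomorphic near $K$ is a uniform limit on $K$ of functions in $H(\Omega)$. Such sets exhaust $\Omega$.

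The map $f\mapsto\omega\cdot(f\circ\psi)$ identifies the functions holomorphic near $\psi(K)$ with those holomorphic near $K$, and it preserves uniform convergence in both directions. So, for $\Omega$-convex $K$, the set $\psi(K)$ is $\Omega$-convex exactly when the range of $T$ is dense for $\|\cdot\|_K$. Hence $T$ has dense range if and only if $\psi$ is $\Omega$-convex.

(e) By the argument principle, $-k$ is the number of zeros of $F$ in a large disc. So $k\le0$, and the Criterion applies. ∎
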